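\documentclass[prl,aps,onecolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Charged fermion superfluids below the critical temperature: \\
The BCS-BEC evolution and the inversion of the type-I--type-II transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At its critical temperature, a clean charged Fermi superfluid with contact interactions passes from type I to type II across a single line in the density--interaction plane. We determine how this line splits below $T_c$ throughout the BCS-BEC evolution, within saddle-point theory and to first order beyond the Ginzburg-Landau approximation. Both boundaries are obtained in closed form, and we prove that they hold against vortex patterns of arbitrary complexity. For every non-negative chemical potential, the two types are separated by a window in which vortices bind. On the BEC side this window closes and then reopens in inverted form: vortices never bind and enter continuously at $H_{c_1}$, but superfluidity survives above $H_{c_2}$ and disappears with a finite amplitude. We also find that Landau diamagnetism displaces the line at $T_c$ itself, raising the critical density by $49\%$ where the chemical potential vanishes.
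\end{abstract}
\maketitle

Vortex lattices have been imaged in Fermi gases on both sides of a Feshbach resonance~\cite{zwierlein}, and optically generated gauge fields have produced vortices in Bose gases~\cite{lin}. These experiments raise the question of how the magnetic response of a superfluid changes between the Bardeen-Cooper-Schrieffer (BCS) and Bose-Einstein condensation (BEC) regimes. For a charged superfluid near $T_c$, the response is of type I or type II according to whether the Ginzburg-Landau (GL) parameter $\kappa$ is smaller or larger than $1/\sqrt2$~\cite{abrikosov}. Iskin and S\'a de Melo~\cite{iskin} calculated $\kappa$ for fermions of charge $q$, mass $m$, density $n$ and scattering length $a_s$. They found a universal type-I--type-II line in the plane of $nr_q^3$ versus $1/(k_Fa_s)$, where $r_q=q^2/(mc_0^2)$, $c_0$ is the speed of light and $k_F$ is the Fermi momentum.

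In weak-coupling superconductors, the point $\kappa=1/\sqrt2$ is known to open below $T_c$ into a window where vortices attract at long distance~\cite{jacobs,auer}. All vortex patterns are degenerate at that point~\cite{bogomolny}, so small corrections decide among them. Luk'yanchuk~\cite{lukyanchuk} reduced these corrections to two parameters. He obtained thresholds from regular lattices, isolated vortices and vortex pairs, and the pair interaction was analyzed for either sign of the parameters in Ref.~\cite{mohamed}. Vagov {\it et al.}~\cite{vagov} calculated the window for BCS superconductors. Wolf {\it et al.}~\cite{wolf} approached the crossover by adding a shallow two-dimensional band with the chemical potential at its edge, and found that the window widens. Non-monotonic vortex forces of both kinds have recently been studied in models with phenomenological higher-order potentials~\cite{sextic}. To our knowledge, the window has not been calculated for the three-dimensional gas beyond weak coupling. Moreover, the thresholds in Refs.~\cite{lukyanchuk,mohamed,vagov,wolf} come from comparing selected vortex patterns, which does not exclude a better pattern.

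Here we address both points. The phase diagram is controlled by $\delta=H_{c_2}/H_c-1$, where $H_{c_2}$ and $H_c$ are the upper and thermodynamic critical fields, and by a second parameter $\gamma$ that vanishes at $T_c$. We calculate both for any ratio $\mu/T$ of chemical potential to temperature, without the quasiclassical approximation. We then prove that the phases are those of Table~\ref{tab:one} when vortex patterns with any unit cell, and any number and multiplicity of vortices per cell, are allowed to compete. Finally, we prove that $\gamma>0$ for all $\mu\ge0$, while $\gamma<0$ for sufficiently negative $\mu/T$. The window therefore closes and inverts during the BCS-BEC evolution. As in Ref.~\cite{iskin}, we use the saddle-point free energy and keep only the orbital coupling to the field.

\begin{table}[htb]
\caption{\label{tab:one}
Magnetic phases to first order beyond GL theory. The parameters $\delta$ and $\gamma$ are given in Eq.~(\ref{eqn:parameters}), and $\theta\approx0.735$ is a property of a single vortex.}
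\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\gamma>0$ (includes all $\mu\ge0$) & $\gamma<0$ (includes the BEC limit)\\
\hline
Type I & $\delta\le0$ & $\delta\le-\theta|\gamma|$\\
Window & $0<\delta<2\gamma$ & $-\theta|\gamma|<\delta<|\gamma|$\\
Type II & $\delta\ge2\gamma$ & $\delta\ge|\gamma|$\\
\hline
Entry of flux in the window & bound vortices, below $H_{c_1}$ & continuous, at $H_{c_1}$\\
Loss of superfluidity in the window & continuous, at $H_{c_2}$ & finite amplitude, above $H_{c_2}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We use units $\hbar=2m=k_B=1$. Let $\mathcal A=2q{\bf A}/c_0$ be the vector potential felt by a pair, $\mathcal B=\nabla\times\mathcal A$ and ${\bf D}=\nabla-i\mathcal A$. The Hamiltonian density is
\begin{equation}
\bar{\mathcal H}=\sum_\sigma\psi_\sigma^\dagger\left[(-i\nabla-\mathcal A/2)^2-\mu\right]\psi_\sigma
-g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow+\frac{\mathcal B^2}{16\pi r_q},
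\end{equation}
with $1/g=-1/(8\pi a_s)+\int_{\bf k}1/(2k^2)$ and $\int_{\bf k}=\int d^3k/(2\pi)^3$. We integrate out the fermions for a static order parameter $\Delta$~\cite{sademelo}, counting $\Delta$ and ${\bf D}$ as first order and $\mathcal B$ as second order. Up to total derivatives, the most general free energy density through sixth order allowed by gauge, rotation, parity and time-reversal symmetry is
\begin{align}
\label{eqn:functional}
\mathcal F={}&a|\Delta|^2+\frac b2|\Delta|^4+c|{\bf D}\Delta|^2+\frac M2\mathcal B^2
+d_1|\Delta|^6+d_2|\Delta|^2|{\bf D}\Delta|^2+d_3(\nabla|\Delta|^2)^2\nonumber\\
&+d_4|{\bf D}^2\Delta|^2+d_5\mathcal B^2|\Delta|^2+d_6\,{\bf j}\cdot\nabla\times\mathcal B+d_7(\nabla\times\mathcal B)^2.
\end{align}
Here ${\bf j}={\rm Im}(\Delta^*{\bf D}\Delta)$ and $a=1/g-\int_{\bf k}\tanh(\xi_{\bf k}/2T)/(2\xi_{\bf k})$, with $\xi_{\bf k}=k^2-\mu$. All other coefficients are independent of $a_s$. They are fixed by four quantities: the energy of a uniform state, its amplitude response, its transverse response, and the pair eigenvalue in a uniform field.

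For a uniform real $\Delta$ and a fermionic Matsubara frequency $\omega$, define
$$
E=\sqrt{\omega^2+\Delta^2},\qquad z=x+iy=\sqrt{-\mu+iE}\quad(x>0),\qquad s=x^2/|z|^2 .
$$
From $x^2-y^2=-\mu$ and $2xy=E$ we obtain $|z|^2=2x^2+\mu$ and
\begin{equation}
\label{eqn:identities}
E^2=\frac{4x^4(1-s)}{s},\quad
\frac{\partial x}{\partial\Delta^2}=\frac{s}{8x^3},\quad
{\rm Re}\,\frac xz=s,\quad{\rm Re}\,\frac{x^2}{z^2}=2s^2-s,\quad{\rm Re}\,\frac{x^3}{z^3}=4s^3-3s^2 .
\end{equation}
The Nambu Green function is $G=-(i\omega+\xi_{\bf k}\tau_3+\Delta\tau_1)g_+g_-$, where $g_+=g_-^*=1/(k^2+z^2)$ is the Fourier transform of $e^{-zr}/(4\pi r)$. Let a prime denote a momentum shift by ${\bf Q}$. Integration in real space gives $\int_{\bf k}g_+g_-'=P(x)$ and $\int_{\bf k}g_+g_+'=P(z)$, with
$$
P(z)=\frac{\arctan(Q/2z)}{4\pi Q}=\frac1{8\pi z}-\frac{Q^2}{96\pi z^3}+\frac{Q^4}{640\pi z^5}-\dots
$$
The uniform state thus has
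\begin{equation}
\label{eqn:uniform}
\frac{\partial\mathcal F}{\partial\Delta^2}=\frac1g-T\sum_\omega\frac1{8\pi x}=a+b\Delta^2+3d_1\Delta^4+\dots,
\end{equation}
where the divergence of the sum cancels against $1/g$ and affects only $a$.

A perturbation $V$ of the Nambu Hamiltonian adds $T\,{\rm Tr}\,GV+\frac T2{\rm Tr}(GV)^2$ to the free energy. The traces we need are
$$
\tfrac12{\rm tr}\,G\tau_1G'\tau_1=-{\rm Re}\,g_+g_-'+W,\qquad
\tfrac12{\rm tr}\,GG'={\rm Re}\,g_+g_+'+W,\qquad
W=\frac{\Delta^2}{E^2}{\rm Re}\,(g_+g_-'-g_+g_+').
$$
For a real modulation $\eta$ of $\Delta$, the coefficient of $|\eta_{\bf Q}|^2$ is therefore
\begin{equation}
\label{eqn:amplitude}
\Pi_a=\frac1g-T\sum_\omega P(x)+T\sum_\omega\frac{\Delta^2}{E^2}\left[P(x)-{\rm Re}\,P(z)\right].
\end{equation}
According to Eq.~(\ref{eqn:functional}), its $Q$-dependent part must equal $[c+(d_2+4d_3)\Delta^2]Q^2+d_4Q^4$.

For a transverse vector potential, $V=-{\bf k}\cdot\mathcal A+\mathcal A^2\tau_3/4$. The bubbles now contain the square of the component of ${\bf k}$ along $\mathcal A$. A Feynman parameter reduces them to
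$$
Y(z_1,z_2)=-\frac1{8\pi}\int_0^1dv\,\left[vz_1^2+(1-v)z_2^2+v(1-v)Q^2\right]^{1/2},
$$
apart from a constant that cancels against the $\mathcal A^2$ vertex, whose finite part is $x/(8\pi)$. Expansion in $Q$ gives
$$
-8\pi Y(z,z)=z+\frac{Q^2}{12z}-\frac{Q^4}{240z^3}+\dots,\qquad
-8\pi Y(z,z^*)=x-\frac{y^2}{3x}+\Big(\frac1{12x}+\frac{y^2}{60x^3}\Big)Q^2+\dots
$$
The parametrization applies directly for $\mu<0$. The Taylor coefficients are analytic in $\mu$, so these expansions hold for all $\mu$. Through sixth order, the fermionic coefficient of $|\mathcal A_{\bf Q}|^2$ is
\begin{align}
\label{eqn:transverse}
\Pi_t&=T\sum_\omega\Big\{\frac{x}{8\pi}+{\rm Re}\,Y(z,z)+\frac{\Delta^2}{E^2}\left[Y(z,z^*)-{\rm Re}\,Y(z,z)\right]\Big\}\nonumber\\
&=\frac{T}{96\pi}\sum_\omega\Big[\frac{\Delta^2}{x^3}-Q^2\,{\rm Re}\frac1z-\frac{1+5s}{20x^5}\Delta^2Q^2+\frac{Q^4}{20}{\rm Re}\frac1{z^3}\Big],
\end{align}
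in which $\partial\,{\rm Re}\,z^{-1}/\partial\Delta^2=(s^2-4s^3)/(8x^5)$. According to Eq.~(\ref{eqn:functional}),
$$
\Pi_t+\frac{Q^2}{16\pi r_q}=c\Delta^2+d_2\Delta^4+\Big[\frac M2+(d_5-d_6)\Delta^2\Big]Q^2+d_7Q^4 .
$$
The only sum that needs a definition is that of ${\rm Re}\,z^{-1}$ at $\Delta=0$. It is fixed by its convergent $\mu$ derivative and by the absence of any response in the vacuum. The result is the Landau diamagnetism of the normal gas,
\begin{equation}
\label{eqn:landau}
M=\frac1{8\pi r_q}+\frac\chi6,\qquad\chi=\frac1{4\pi^2}\int_0^\infty\frac{dk}{e^{\xi_{\bf k}/T}+1}.
\end{equation}

In a uniform field, the heat kernel of a fermion at time $t$ is the free one multiplied by a phase and by $1-\mathcal B^2(2t^2+tr_\perp^2)/48+\dots$, as follows from Mehler's formula. Its Laplace transform, without the phase, is
$$
g_{\mathcal B}({\bf r})=\frac{e^{-zr}}{4\pi r}\Big[1-\frac{\mathcal B^2}{96}\Big(\frac r{z^3}+\frac{r^2}{z^2}+\frac{rr_\perp^2}{z}\Big)+\dots\Big].
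$$
The pair kernel is diagonal in the Landau levels of the pair. We apply it to the lowest one, $e^{-\mathcal Br_\perp^2/4}$, and evaluate at the origin, where the phase is trivial in the symmetric gauge. The eigenvalue $1/g-T\sum_\omega\int d^3r\,|g_{\mathcal B}|^2e^{-\mathcal Br_\perp^2/4}$ must equal $a+c\mathcal B+(d_4+d_5)\mathcal B^2$. Hence
\begin{equation}
\label{eqn:level}
d_4+d_5=-\frac T\pi\sum_\omega\frac1{x^5}\Big[\frac1{320}-\frac1{768}{\rm Re}\Big(\frac xz+\frac{x^2}{z^2}+\frac{x^3}{z^3}\Big)\Big].
\end{equation}

From now on $x$, $z$ and $s$ are taken at $\Delta=0$, and $\langle f\rangle=\sum_\omega x^{-3}f/\sum_\omega x^{-3}$. Expanding Eqs.~(\ref{eqn:uniform})--(\ref{eqn:level}) with the help of Eq.~(\ref{eqn:identities}), we find
\begin{align}
\label{eqn:coefficients}
c&=\frac T{96\pi}\sum_\omega\frac1{x^3},&
b&=\frac{3c}2\Big\langle\frac1{|z|^2}\Big\rangle,&
d_1&=-\frac c{32}\Big\langle\frac{s^2(3+4s)}{x^6}\Big\rangle,\nonumber\\
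d_2&=-\frac{3c}8\Big\langle\frac s{x^4}\Big\rangle,&
d_3&=-\frac c{16}\Big\langle\frac{s(1+s+4s^2)}{x^4}\Big\rangle,&
d_4&=-\frac{3c}{20}\Big\langle\frac1{x^2}\Big\rangle,\\
d_5&=d_4+\frac c8\Big\langle\frac{4s^3-s^2}{x^2}\Big\rangle,&
d_6&=\frac c{20}\Big\langle\frac{5s-2}{x^2}\Big\rangle,&
d_7&=\frac c{20}\langle4s^3-3s^2\rangle.\nonumber
\end{align}
The coherence length is $\xi=\sqrt{c/|a|}$, and $\kappa^2=Mb/(2c^2)$. The expansion parameter is $\langle x^{-2}\rangle/\xi^2$, which compares the pair size with $\xi$. It is of order $1-T/T_c$ in the BCS regime, and it stays small down to $T=0$ in the BEC regime.

We now add an applied field $H$ and treat $\kappa^2-1/2$, $H/H_c-1$ and the $d_i$ to first order, following the degenerate perturbation theory of Ref.~\cite{lukyanchuk}. Let $\rho=b|\Delta|^2/|a|$, measure energy densities in units of $a^2/b$, and write the coupling to the applied field as $-(1+h_0)\xi^2\mathcal B$. Variations along the field only add non-negative terms at zeroth order, so the problem is planar. Up to a constant and a divergence, the zeroth-order Gibbs energy is~\cite{bogomolny}
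$$
\frac{bc}{a^2}|(D_1+iD_2)\Delta|^2+\frac12(\xi^2\mathcal B+\rho-1)^2 .
$$
Its minimizers make both squares vanish. They satisfy $-{\bf D}^2\Delta=\mathcal B\Delta$, $|\Delta|^2|{\bf D}\Delta|^2=\frac12(\nabla|\Delta|^2)^2$ and ${\bf j}=\frac12{\bf e}_3\times\nabla|\Delta|^2$. Away from the zeros of $\rho$ they also satisfy $\xi^2\nabla^2\ln\rho=-2(1-\rho)$. Multiplying this by $\rho^2$ and integrating gives $\xi^2\int(\nabla\rho)^2=\int\rho^2(1-\rho)$. The first-order energy is then the spatial average of
$$
(\kappa^2-\tfrac12)(1-\rho)^2-h_0(1-\rho)+A_1\rho^3+A_2\rho(1-\rho)^2+A_3\rho^2(1-\rho),
$$
where, with $\nu=c/b$ and $\varepsilon=1/(\nu\xi^2)$,
$$
A_1=\frac\varepsilon c\nu^3d_1,\qquad A_2=\frac\varepsilon c\nu(d_4+d_5),\qquad
A_3=\frac\varepsilon c\Big[\nu^2\Big(\frac{d_2}2+d_3\Big)+\frac{\nu d_6}2+d_7\Big].
$$
Subtracting the energy of the Meissner state $\rho=1$, and denoting spatial averages by a bar, we obtain
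\begin{equation}
\label{eqn:gibbs}
\mathcal G=\overline{(1-\rho)(-h-\delta\rho+\gamma\rho^2)},
\end{equation}
with $h=h_0+A_1-\kappa^2+\frac12$, $\delta=\kappa^2-\frac12+A_1-A_2$ and $\gamma=A_3-A_1-A_2$. The normal state $\rho=0$ has $\mathcal G=-h$ and becomes linearly unstable at $h=\delta$. This identifies $h=H/H_c-1$ and $\delta=H_{c_2}/H_c-1$.

It is convenient to introduce $p=\nu/|z|^2$, which obeys the sum rule $\langle p\rangle=2/3$. Substitution of Eq.~(\ref{eqn:coefficients}) gives
\begin{equation}
\label{eqn:parameters}
\gamma=\frac\varepsilon{32}\langle\Phi\rangle,\qquad\delta=\kappa^2-\frac12+\frac\varepsilon{32}\langle\Psi\rangle,
\end{equation}
where
\begin{align}
\label{eqn:phi}
\Phi&=\frac ps\left[(3+4s)p^2-2(4+s+4s^2)p+4(2+s+s^2-4s^3)\right]+\frac85(4s^3-3s^2),\\
\Psi&=\frac ps\Big[\frac{48}5+4s^2-16s^3-(3+4s)p^2\Big].\nonumber
\end{align}
Both averages are continuous functions of $\mu/T$ alone.

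To minimize Eq.~(\ref{eqn:gibbs}) we must control all vortex patterns at once. With $\xi/\sqrt2$ as the unit of length, $u=\ln\rho$ obeys
\begin{equation}
\label{eqn:taubes}
\nabla^2u=e^u-1+4\pi\sum_i\delta^{(2)}({\bf r}-{\bf r}_i).
\end{equation}
For any $N$ points in the plane, repetitions allowed, there is a unique solution that vanishes at infinity~\cite{taubes}. For any $N$ points in a cell of area larger than $4\pi N$, there is a unique periodic solution~\cite{bradlow}. In both cases $u<0$, and the flux is $\int(1-\rho)=4\pi N$. We call any periodic solution a pattern. This includes lattices of giant vortices, clusters, stripes and disordered arrangements in arbitrarily large cells. For a pattern,
\begin{equation}
\label{eqn:moments}
\mathcal G=(1-\bar\rho)(\mathcal E-h),\qquad \mathcal E=-\delta I+\gamma J,\qquad
I=\frac{\int\rho(1-\rho)}{\int(1-\rho)},\qquad J=\frac{\int\rho^2(1-\rho)}{\int(1-\rho)} .
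\end{equation}
A subscript 1 will refer to a single vortex in the plane, so $H_{c_1}$ corresponds to $h=\mathcal E_1$. We define $\theta=J_1/I_1$. Its numerical value, $0.735$~\cite{vagov}, is not needed in the proofs.

If $u_c$ is the planar solution for a finite subset of the vortices of a pattern, then $u\le u_c$. Indeed, $u-u_c$ has a non-positive upper limit at infinity, and at a positive maximum its Laplacian $e^u-e^{u_c}$ would be positive. If a finite cluster is repeated with a growing square cell, this inequality and the equality of the fluxes give $\int_{\rm cell}|\rho_c-\rho|=\int_{\rm outside}(1-\rho_c)\to0$. Thus the values of $I$ and $J$ for any finite cluster are limits of those for dilute patterns.

The main step is to show that no pattern is steeper than a single vortex at the same value of $\rho$. The argument is a gradient comparison of the kind introduced for other equations in Ref.~\cite{modica}. Let $U(R)$ be the one-vortex solution at distance $R$ from its center. It increases from $-\infty$ to $0$, because $RU'=\int_R^\infty r(1-e^U)dr$. The positive function $\sigma=(1-e^U)/U'$ satisfies
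$$
\sigma'=\sigma^2+\frac\sigma R-e^U,\qquad
\sigma''=\Big(2\sigma+\frac1R\Big)\sigma'-\frac\sigma{R^2}-e^UU' .
$$
If $\sigma'\le0$ at some point, the second equation makes $\sigma$ strictly concave and decreasing from there on. It would then become negative, which is impossible. Hence $\sigma'>0$. For any pattern, define $R({\bf r})$ by $u({\bf r})=U(R({\bf r}))$. We claim that
\begin{equation}
\label{eqn:gradient}
w\equiv|\nabla R|^2\le1 .
\end{equation}
Near a vortex of multiplicity $l$ we have $R=|{\bf r}-{\bf r}_i|^lS({\bf r})$ with $S$ smooth, so $w\to0$ if $l\ge2$. If $l=1$, comparison with a single vortex gives $R\le|{\bf r}-{\bf r}_i|$, and $w\to S({\bf r}_i)^2\le1$. If Eq.~(\ref{eqn:gradient}) failed, the periodic function $w$ would therefore have a maximum $w>1$ away from the vortices. There Eq.~(\ref{eqn:taubes}) reads
$$
\nabla^2R=\sigma(w-1)+w/R .
$$
At the maximum, $\nabla w=0$ says that the Hessian of $R$ annihilates $\nabla R\ne0$. In two dimensions its squared norm is then $(\nabla^2R)^2$. The identity $\frac12\nabla^2w=\sum_{ij}(\partial_i\partial_jR)^2+\nabla R\cdot\nabla\nabla^2R$ becomes
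$$
\tfrac12\nabla^2w=\Big[\sigma(w-1)+\frac wR\Big]^2+w\Big[\sigma'(w-1)-\frac w{R^2}\Big]
=\sigma^2(w-1)^2+\Big(\frac{2\sigma}R+\sigma'\Big)w(w-1)>0 .
$$
This cannot happen at a maximum, which proves Eq.~(\ref{eqn:gradient}).

The gradient bound constrains how the flux is distributed. Let $F(R_0)$ be the fraction of the flux that passes through the region $R>R_0$. Multiply Eq.~(\ref{eqn:taubes}) by a smooth non-decreasing function $\phi(R)$ that vanishes near $R=0$, and integrate over a cell:
$$
\int\phi\,(1-\rho)\,d^2r=\int\phi'\,U'w\,d^2r\le\int\frac{\phi'}\sigma(1-\rho)\,d^2r .
$$
Equivalently, $\int\phi'F\,dR\le-\int(\phi'/\sigma)\,dF$. Since $\phi'\ge0$ is arbitrary, $-dF\ge\sigma F\,dR$. The single vortex has $F_1=RU'/2$ and satisfies the equality. Therefore $F/F_1$ is non-increasing, and it starts from 1.

Now regard $F$ as a function of the level $t=e^U$ of $\rho$, so that $I=\int_0^1F\,dt$ and $J=\int_0^12tF\,dt$. Let $C$ be the value of $F/F_1$ at $t=\theta/2$. Then $J-\theta I=\int_0^1(2t-\theta)(F-CF_1)\,dt$, and the integrand is nowhere positive. Every pattern thus obeys
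\begin{equation}
\label{eqn:bounds}
J\le\theta I,\qquad F(t)\le F_1(t),\qquad F(t)\le\frac{1-t}{1-\bar\rho},
\end{equation}
where the last bound holds because $1-\rho<1-t$ wherever $\rho>t$. The first two bounds are approached by dilute lattices. At the opposite extreme, a square lattice whose area per vortex decreases to $4\pi$ has $\bar\rho\to0$. Equation~(\ref{eqn:gradient}) bounds $|\nabla\rho|$ uniformly, so these dense lattices also have $\max\rho\to0$.

We can now derive Table~\ref{tab:one}. We call the superfluid type I if no pattern lies below both the Meissner and the normal state at any field. We call it type II if it is not type I and both transitions are conventional, in the following sense.
\begin{itemize}
\item[(a)] No state lies below the Meissner state for $H\le H_{c_1}$, and those that do for $H>H_{c_1}$ have $\bar\rho\to1$ as $H\to H_{c_1}$.
\item[(b)] No state lies below the normal state for $H\ge H_{c_2}$, and those that do for $H<H_{c_2}$ have $\bar\rho\to0$ as $H\to H_{c_2}$.
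\end{itemize}
If all patterns have $\mathcal E\ge0$, then $\mathcal G\ge\min(0,-h)$. If one has $\mathcal E<0$, it lies below both uniform states at $h=0$. So type I is equivalent to $\delta\le\gamma J/I$ for all patterns. The ratio $J/I$ has infimum $0$, approached by dense lattices, and supremum $\theta$, approached by dilute ones. Hence the superfluid is type I exactly when $\delta\le\min(0,\theta\gamma)$. In the next two paragraphs we assume that $\delta$ exceeds this value.

Consider the entry of flux. From $\mathcal E-\mathcal E_1=\int_0^1(\delta-2\gamma t)(F_1-F)\,dt$ and Eq.~(\ref{eqn:bounds}),
$$
\mathcal E-\mathcal E_1\ge\delta\int_0^1(1-t)(F_1-F)\,dt\qquad\text{if }\delta\ge2\gamma>0,
$$
while $J\le\theta I$ gives
$$
\mathcal E-\mathcal E_1\ge(\delta-\theta\gamma)\int_0^1(F_1-F)\,dt\qquad\text{if }\gamma\le0 .
$$
In both cases no pattern or cluster is bound. Moreover, $\mathcal E-\mathcal E_1$ is at least a fixed positive multiple of
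$$
\int_0^1(1-t)\max\Big\{0,\,F_1(t)-\frac{1-t}{1-\bar\rho}\Big\}\,dt .
$$
This integral grows with $1-\bar\rho$. It is positive for every $\bar\rho<1$, because the Bessel tail $U\propto-K_0(R)$ gives $F_1/(1-t)=R/(2\sigma)\to\infty$ as $t\to1$. Since $\mathcal G<0$ requires $\mathcal E-\mathcal E_1<h-\mathcal E_1$, property (a) follows. In the remaining case $0<\delta<2\gamma$, we use the known result that $(J_1-J)/(I_1-I)\to2$ for two vortices at large separation~\cite{vagov}. Since $I\le I_1$, a distant pair has $\mathcal E<\mathcal E_1$. Bound vortices then enter below $H_{c_1}$, and (a) fails.

Consider next the loss of superfluidity. Measured from the normal state, Eq.~(\ref{eqn:gibbs}) is
$$
\mathcal G+h=(h-\delta)\bar\rho+(\delta+\gamma)\overline{\rho^2(1-\rho)}+\delta\,\overline{\rho^3}.
$$
If $\delta+\gamma\ge0$, then $\delta>0$ and the right side is at least $(h-\delta)\bar\rho+\delta\bar\rho^{\,3}$. A state below the normal one must have $\bar\rho^{\,2}<1-h/\delta$, which proves (b). If $\delta+\gamma<0$, then $\gamma<0$, and sufficiently dense lattices lie strictly below the normal state at $h=\delta$. Superfluidity then persists to a field above $H_{c_2}$, and (b) fails. In this case $\mathcal G+h\ge(h-\delta)\bar\rho-|\delta+\gamma|\,\overline{\rho^2}$. Every state below the normal one has $\max\rho>(h-\delta)/|\delta+\gamma|$, so the amplitude remains finite up to the transition. This completes the proof of Table~\ref{tab:one}. For $\gamma=0$, the same arguments give a direct transition from type I to type II at $\delta=0$.

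Combining Table~\ref{tab:one} with Eqs.~(\ref{eqn:landau}) and (\ref{eqn:parameters}), we obtain the two phase boundaries for any interaction strength:
\begin{equation}
\label{eqn:boundary}
\frac1{8\pi r_q}=\frac{c^2}b+\frac{|a|}{16}\Big(\vartheta\langle\Phi\rangle-\langle\Psi\rangle\Big)-\frac\chi6,
\qquad
(\vartheta_{\rm I},\vartheta_{\rm II})=
\begin{cases}(0,\,2),&\langle\Phi\rangle>0,\\(\theta,\,-1),&\langle\Phi\rangle<0.\end{cases}
\end{equation}
Type I lies on the large-$r_q$ side of the boundary $\vartheta=\vartheta_{\rm I}$, and type II on the small-$r_q$ side of $\vartheta=\vartheta_{\rm II}$. The number equation enters only when $\mu$ is traded for $n$. The line of Ref.~\cite{iskin} corresponds to keeping the first term on the right.

The last term survives at $T_c$. It is negligible in the BCS and BEC limits, but not between them. Write $\lambda_j=(1-2^{-j})\zeta(j)$. At $\mu=0$,
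$$
\frac{c^2}b=\Big(\frac2\pi\Big)^{3/2}\frac{\lambda_{3/2}^2}{72\lambda_{5/2}}\sqrt T\approx0.01822\sqrt T,\qquad
\frac\chi6=\frac{(1-\sqrt2)\zeta(1/2)}{48\pi^{3/2}}\sqrt T\approx0.00226\sqrt T,
$$
so the critical value of $nr_q^3$ increases by a factor $1.49$. The diamagnetic term never removes the transition, because $c^2/b>\chi/6$ for all $\mu/T$~\cite{footnote}.

It remains to find the sign of $\langle\Phi\rangle$. For $\mu\ge0$ we have $0<s\le1/2$ at every frequency. In this range
$$
4+s+4s^2\le4+3s,\qquad4(2+s+s^2-4s^3)\ge8+2s,\qquad4s^3-3s^2\ge-\tfrac14 .
$$
The quadratic $(3+4s)p^2-2(4+3s)p+8$ is positive, because $(4+3s)^2<8(3+4s)$. Equation~(\ref{eqn:phi}) then gives $\Phi>2p-2/5$, and the sum rule yields
\begin{equation}
\label{eqn:positive}
\langle\Phi\rangle>\frac{14}{15}\qquad\text{for all }\mu\ge0 .
\end{equation}
The window with bound vortices therefore persists from weak coupling through unitarity and beyond $\mu=0$.

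In the BCS limit, $x\to|\omega|/(2\sqrt\mu)$, $s\to0$ and $p\to2/3$. With $\tau=1-T/T_c$ and $a=-\tau\sqrt\mu/(4\pi^2)$, we find $\gamma=3\lambda_5\tau/(4\lambda_3^2)\approx0.681\tau$ and $\delta=\kappa^2-\frac12+\frac{31}{15}\gamma$. Since $\kappa\propto T$ in this limit, the boundaries are $\sqrt2\kappa(T_c)\approx1-0.407\tau$ and $1+0.95\tau$. These are the values of Ref.~\cite{vagov}, which are now established against all patterns.

In the BEC limit $\mu/T\to-\infty$, the frequency sums become integrals. In units $|\mu|=1$, put $X=x^2=1+y^2$ and $Z=|z|^2=1+2y^2$. Then $\langle f\rangle=\frac2{3\pi}\int_{-\infty}^\infty dy\,ZX^{-2}f$, $\nu=2$, $s=X/Z$ and $p=2/Z$. The integrals $S_{ij}=\pi^{-1}\int dy\,X^{-i}Z^{-j}$ obey $S_{ij}=2S_{i-1,j}-S_{i,j-1}$, with $S_{10}=1$, $S_{20}=\frac12$, $S_{30}=\frac38$ and $S_{01}=2S_{02}=1/\sqrt2$. The four terms of Eq.~(\ref{eqn:phi}) average to
\begin{gather*}
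\tfrac{16}3(3S_{31}+4S_{22})=10,\qquad-\tfrac{16}3(4S_{30}+S_{21}+4S_{12})=-16,\\
\tfrac{16}3(5S_{20}-2S_{30}+S_{11}-4S_{02})=4,\qquad\tfrac{16}{15}(2S_{02}-S_{01})=0 .
\end{gather*}
Treating $\Psi$ in the same way, we obtain
\begin{equation}
\label{eqn:negative}
\langle\Phi\rangle\to-2,\qquad\langle\Psi\rangle\to-\frac{22}3,\qquad\gamma\to-\frac{a_s^2}{32\xi^2},
\end{equation}
where we used $|\mu|\to1/a_s^2$. The negative term comes from $d_2$ and $d_3$, which describe the momentum dependence of the interaction between molecules. It outweighs all the others.

Two-body physics provides an independent check of the magnetic coefficients. In this limit Eq.~(\ref{eqn:coefficients}) gives $d_5/(2c)=a_s^2/96$ and $d_6/(2c)=a_s^2/48$. These reproduce the diamagnetic shift $\mathcal B^2r_0^2/48$ and the form factor $1-Q^2r_0^2/24$ of a molecule with mean square separation $r_0^2=a_s^2/2$.

The BEC result also applies at $T=0$. There $a=(\sqrt{|\mu|}-1/a_s)/(8\pi)$, $c^2/b=\sqrt{|\mu|}/(32\pi)$ and, to leading order, $\xi^{-2}=8\pi na_s$. Equation~(\ref{eqn:boundary}) places the inverted window at
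$$
\Big(\frac56-\frac\theta2\Big)\pi na_s^3<\frac{4a_s}{r_q}-1<\frac43\pi na_s^3 ,
$$
with type I below it and type II above it.

Equations~(\ref{eqn:positive}) and (\ref{eqn:negative}) show, by continuity, that $\langle\Phi\rangle$ changes sign at a negative value of $\mu/T$. At that point the two boundaries meet, and the degeneracy of all vortex patterns at $H_c$ survives the first correction to GL theory. We have not proved that the sign changes only once. To estimate where it does, one can keep the four lowest positive frequencies and replace the rest by an integral. This gives $\langle\Phi\rangle\approx4.0$, $0.1$ and $-1.5$ at $\mu/(\pi T)=0$, $-1/2$ and $-1$, which places the inversion near $\mu\approx-1.6\,T$.

The two parts of this analysis have different ranges of validity. Table~\ref{tab:one} is exact for the first-order energy~(\ref{eqn:gibbs}), so it applies to any superfluid described by Eq.~(\ref{eqn:functional}), whatever the coefficients. The values of the coefficients, and hence the inversion, belong to saddle-point theory, which is the leading order of an expansion in the inverse number of fermion flavors~\cite{largeN}. For two spin components, fluctuations change the molecular scattering length from $2a_s$ to $0.6a_s$~\cite{petrov} and add terms of relative order $\sqrt{na_s^3}$. These terms, as well as electrostatic and Zeeman effects, are not included and could modify the BEC side. In addition, the inversion lies on the part of the universal line where $k_Fr_q\gtrsim1$. Reaching it would require a dynamical gauge field coupled much more strongly than electromagnetism is in metals.

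In summary, we have extended the type-I--type-II line of a charged Fermi superfluid to temperatures below $T_c$ for all interaction strengths, and corrected its position at $T_c$ for Landau diamagnetism. The line splits into the two boundaries of Eq.~(\ref{eqn:boundary}), which no vortex pattern can move at this order. The window between them contains bound vortices whenever $\mu\ge0$. It closes at a negative chemical potential and is inverted in the BEC regime, where flux enters continuously and superfluidity ends abruptly.

\begin{thebibliography}{99}
\bibitem{footnote} Let $x_0$ and $z_0$ refer to $\omega=\pi T$, and let $\beta=|\mu|/T$. Equation~(\ref{eqn:coefficients}) gives $c^2/b\ge\frac23|z_0|^2c$. For $\mu\le0$, use $x^2\le x_0^2|\omega|/(\pi T)$, $|z_0|\ge x_0$ and $x_0^2\le T(\beta+\pi/2)$. Then $c^2/b\ge\lambda_{3/2}\sqrt T/(72\pi\sqrt{\beta+\pi/2})>\sqrt{\pi T}e^{-\beta}/(48\pi^2)\ge\chi/6$. For $\mu\ge0$, keep only $\omega=\pm\pi T$ in $c$, and use $|z_0|^2\ge\pi T$ and $x_0^2\le\pi^2T/[2(\pi+\beta)]$. Then $c^2/b\ge\sqrt T\,[2(\pi+\beta)/\pi^2]^{3/2}/72\ge(0.0070+0.0033\beta)\sqrt T$, while $\chi/6\le\sqrt T(\sqrt\beta+\sqrt\pi/2)/(24\pi^2)\le(0.0059+0.0022\beta)\sqrt T$.
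\end{thebibliography}

\end{document}
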